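\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Sparse binary matrices beat Gaussian matrices]{Sparse Binary Matrices Beat Gaussian Matrices: Exact Phase Transitions for $\ell_1$ Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random binary matrices with about $\log(n/s)$ ones per column allow $\ell_1$ minimization to recover $s$-sparse vectors in $\R^n$ from $O(s\log(n/s))$ measurements. Experiments have long suggested that their phase transition is the Donoho--Tanner transition of Gaussian matrices, but proofs based on expansion do not locate it.

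We determine the transition exactly when $n/s\to\infty$, for left regular and Bernoulli matrices of density of order $1/s$, and for signed and nonnegative signals. It is given by explicit Poisson expectations and differs from the Gaussian one. Random left regular matrices succeed with $1.96\,s\log(n/s)$ measurements, or $1.75\,s\log(n/s)$ for nonnegative signals, whereas Gaussian matrices need $2s\log(n/s)$. We also prove that some sparse binary matrices have the robust nullspace property with $(2e-c)s\log(n/s)$ rows, for an absolute constant $c>0$. This is below the Gaussian constant $2e$ for uniform recovery.
\end{abstract}

\maketitle

\section{Introduction}
Compressed sensing \cite{CRT,Donoho} studies the reconstruction of an $s$-sparse vector $x\in\R^n$ from $Ax$, where $A$ has $m\ll n$ rows. The basic decoder is basis pursuit,
\begin{equation}\label{BP}
\hat x=\arg\min_{z\in\mathcal K}\|z\|_1\quad\text{subject to}\quad Az=Ax.
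\end{equation}
Here $\mathcal K=\R^n$, or $\mathcal K=\R^n_+$ if the signal is known to be nonnegative. For a Gaussian matrix, the required number of rows has order $s\log(n/s)$.

Gaussian matrices are costly to store and to apply. Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS} proved that adjacency matrices of lossless expanders achieve the same order with only $O(\log(n/s))$ ones per column. Kueng and Jung \cite{KJ} studied matrices with independent Bernoulli $p$ entries and asked how the number of measurements behaves as $p\to0$. Their bound was improved in \cite{JLPY}. Abdalla \cite{Abdalla} then showed that for $p\le c/s$ the robust nullspace property holds with $O(p^{-1}\log n)$ rows, and that this order is necessary. In particular, for $s\le n^{0.99}$ a density of order $1/s$ already gives the optimal order of $m$. All of these results leave the constant factor undetermined, so they do not say what sparsity of the matrix costs.

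\subsection{Phase Transitions and Universality}
For Gaussian matrices much more is known. Donoho and Tanner \cite{DT} proved that, for large $n/s$, recovery of a fixed signal passes from failure to success at
\[
m=(2+o(1))\,s\log(n/s),
\]
for both choices of $\mathcal K$; see also \cite{ALMT}. They also proved that $(2e+o(1))s\log(n/s)$ rows suffice to recover all $s$-sparse signals at once. To our knowledge, $2e$ has remained the best constant for uniform recovery by basis pursuit with any matrix, when $s$ and $n/s$ are both large.

The transition for a fixed signal is universal among dense matrices with independent entries \cite{BLM,OT}. These theorems do not cover matrices as sparse as optimal expanders. Nevertheless, the experiments in \cite{BGIKS} place the transition of random left regular matrices on the Gaussian curve, and similar agreement for sparse binary matrices is reported in \cite{DTobs,LV}. On the other hand, the simulations in \cite{HOZ} suggest that making a matrix sparser can help. The rigorous constants obtained from expansion \cite{BT} are far from the observed ones. This leads to the following question.

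\medskip
\noindent (Q): Where exactly is the phase transition of \eqref{BP} for a random binary matrix of density $p\asymp 1/s$? Do such matrices need more rows than Gaussian matrices, the same number, or fewer?

\subsection{Main Results}
We consider two ensembles of matrices $A\in\{0,1\}^{m\times n}$ with independent columns. In the \emph{regular ensemble} each column is uniform among the vectors with exactly $d$ ones, and we set $p=d/m$. In the \emph{Bernoulli ensemble} the entries are independent with mean $p$, and we set $d=pm$. All parameters depend on $n$. We write $L=\log(n/s)$ and work in the regime
\begin{equation}\label{regime}
L\to\infty,\qquad s/L^3\to\infty,\qquad ps\to\lambda\in(0,\infty).
\end{equation}
The first two conditions hold whenever $\log^4 n\le s=o(n)$.

Fix a sign pattern $\sigma\in\{0,\pm1\}^n$ whose support $S$ has size $s$. In the \emph{signed case}, $\mathcal K=\R^n$ and $\sum_j\sigma_j=o(s)$, as happens for random signs. In the \emph{nonnegative case}, $\mathcal K=\R_+^n$ and $\sigma\ge0$.

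Let $N$ be Poisson with mean $\lambda$. In the signed case let $Z$ be a sum of $N$ independent uniform signs, and in the nonnegative case let $Z=N$. In the signed case put
\[
\Phi(\kappa)=\E\Big[Z\arsinh\frac Z\kappa-\sqrt{Z^2+\kappa^2}\Big]+\lambda+\lambda\log\frac\kappa\lambda,\qquad\kappa>0.
\]
Define the positive number
\[
V=\begin{cases}
\max_{\kappa>0}\Phi(\kappa)&\text{signed case, regular ensemble},\\
\Phi(\lambda)&\text{signed case, Bernoulli ensemble},\\
\E[N\log(N/\lambda)]&\text{nonnegative case, either ensemble},
\end{cases}
\]
and the critical number of measurements
\[
m^*=\frac{sL}{V}\quad\text{(regular)},\qquad
m^*=\max\Big\{\frac{sL}{V},\ \frac{\log s}{p}\Big\}\quad\text{(Bernoulli)}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Assume \eqref{regime} and fix $\eps\in(0,1)$. In both ensembles and both cases, the following statements hold with probability tending to one.
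\begin{enumerate}
\item[(a)] If $m\ge(1+\eps)m^*$, then for all $x$ with $\sgn(x)=\sigma$ and all $z\in\mathcal K$,
\begin{equation}\label{robust}
c\|z-x\|_1\le\|z\|_1-\|x\|_1+\frac Cd\|A(z-x)\|_1,
\end{equation}
where $c,C>0$ depend only on $\lambda$ and $\eps$. In particular, $x$ is the unique solution of \eqref{BP}.
\item[(b)] If $m\le(1-\eps)m^*$, then no $x$ with $\sgn(x)=\sigma$ is the unique solution of \eqref{BP}.
\end{enumerate}
\end{theorem}

For $\lambda=1$ and $s\le\sqrt n$, the ratio $m^*/(sL)$ has the following values, to three decimals.
\begin{center}
\begin{tabular}{l|ccc}
&Gaussian&Bernoulli&regular\\ \hline
signed&$2$&$2.352$&$1.951$\\
nonnegative&$2$&$1.744$&$1.744$
\end{tabular}
\end{center}
Thus universality fails, and the usual random expander needs \emph{fewer} rows than a Gaussian matrix. For signed signals the difference is about $2.5\%$, which is consistent with the close agreement seen in experiments. The advantage persists for fixed large $d$ with $s,m,n$ proportional (Corollary \ref{cor:fixed}). Fixing the column degree matters: since $\Phi(\lambda)<\E Z^2/(2\lambda)=1/2$, Bernoulli matrices are worse than Gaussian ones for signed signals at every $\lambda$.

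Our second result concerns uniform recovery.

\begin{theorem}\label{thm:uniform}
There are absolute constants $c,C>0$ and $\rho<1$ such that, whenever $s\ge C$ and $n\ge Cs$, there is a matrix $A\in\{0,1\}^{m\times n}$ with
\[
m\le(2e-c)\,s\log(n/s)
\]
and exactly $d\le C\log(n/s)$ ones per column that has the $\ell_1$ robust nullspace property of order $s$ with parameters $\rho$ and $\tau=C/d$.
\end{theorem}

The matrix consists of two independent blocks from the regular ensemble. Gaussian matrices with this many rows fail to have the nullspace property (Proposition \ref{prop:gauss}), so they are not asymptotically optimal for uniform recovery either. The constant $c$ from our proof is very small, and the content of the theorem is that it is positive. We do not determine the exact threshold for uniform recovery.

The proofs use dual vectors obtained by applying a nonlinear function to each coordinate of $A\sigma$. The function is chosen to optimize a large deviation bound for the columns outside $S$. The principle that the Cram\'er transform governs the convex hull of many random points goes back to Dyer, F\"uredi and McDiarmid \cite{DFM}, and inexact dual certificates appear in \cite{Gross,CP}. Expansion is used only to control a small exceptional set of columns, so it does not affect the constants.

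\subsection{Organisation of the paper}
Section \ref{sec:prelim} collects the tools. Section \ref{sec:upper} proves Theorem \ref{thm:main}(a) and Theorem \ref{thm:uniform}. Section \ref{sec:lower} proves Theorem \ref{thm:main}(b) and makes the comparison with Gaussian matrices. Section \ref{sec:app} treats noise blind recovery of nonnegative signals. Three technical lemmas are proved in the appendix.

\section{Preliminaries \& Background}\label{sec:prelim}
We write $a_j$ for the $j$-th column of $A$, $d_j$ for its number of ones, and $R(J)$ for the set of rows met by the columns in $J$. The vector $v_J$ agrees with $v$ on $J$ and vanishes elsewhere. To \emph{clip} a number to an interval is to replace it by the nearest point of that interval. The abbreviation w.h.p.\ means ``with probability tending to one''.

\begin{definition}[\cite{FR}]
The matrix $A$ has the $\ell_1$ robust nullspace property of order $s$ with parameters $\rho<1$ and $\tau$ if $\|v_S\|_1\le\rho\|v_{S^c}\|_1+\tau\|Av\|_1$ for all $v\in\R^n$ and all sets $S$ with $|S|\le s$.
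\end{definition}

In the signed case let $\varrho(\kappa)=\E\sqrt{Z^2+\kappa^2}$. Then $\Phi'(\kappa)=(\lambda-\varrho(\kappa))/\kappa$. Since $\E|Z|<\E N=\lambda$, the maximum of $\Phi$ is attained at the unique $\kappa_*>0$ with $\varrho(\kappa_*)=\lambda$.

Let $\Gamma(r)=\log r$ in the regular ensemble and $\Gamma(r)=r-1$ in the Bernoulli ensemble. For a random column $a$ and a fixed $y\in\R^m$,
\begin{equation}\label{mgf}
\log\E e^{\langle y,a\rangle}\le d\,\Gamma\Big(\frac1m\sum_{i=1}^m e^{y_i}\Big).
\end{equation}
This follows from Maclaurin's inequality in the first ensemble and from $1+t\le e^t$ in the second.

\begin{lemma}\label{lem:lln}
Assume \eqref{regime} and $d\ge1$. Put $Z_i=(A\sigma)_i$ and $N_i=\sum_{j\in S}A_{ij}$. For every function $G$ of polynomial growth, $\frac1m\sum_iG(Z_i,N_i)\to\E G(Z,N)$ in probability.
\end{lemma}
\begin{proof}
In both ensembles the entries of one row are independent Bernoulli $p$ variables. So $(Z_i,N_i)$ converges in law to $(Z,N)$ and has bounded moments of every order. By truncation we may assume that $G$ is bounded. Replacing $a_j$ by an independent copy of degree $d_j'$ changes the average by at most $2\|G\|_\infty(d_j+d_j')/m$. As $\E d_j^2\le2d^2$, the Efron--Stein inequality bounds the variance by $O(sp^2)=o(1)$.
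\end{proof}

The next lemma is the expander argument of \cite{BGIKS}, which was extended to unequal degrees in \cite{Abdalla}. We need a version that allows columns of very small degree, and prove it in the appendix.

\begin{lemma}\label{lem:small}
Suppose that $s,L\to\infty$, $ps\to\lambda$, $d\ge c_0L$, and that w.h.p.\ $\max_jd_j\le C_0d$. For every $\theta>0$ there is $\eta=\eta(\theta,\lambda,c_0,C_0)\in(0,1)$ such that w.h.p.
\[
\sum_{j\in B}d_j|v_j|\le\theta d\|v\|_1+\|Av\|_1\qquad\text{for all }v\in\R^n\text{ and }|B|\le\eta s.
\]
\end{lemma}

\begin{lemma}\label{lem:net}
Let $L\to\infty$ and $m=O(sL)$, and fix $\eps>0$. Take $n'\in[n/3,n]$ independent points from any distribution on $\R^m$. Then w.h.p.\ every closed halfspace of probability greater than $e^{-(1-\eps)L}$ contains one of the points.
\end{lemma}
\begin{proof}
Halfspaces have VC dimension $m+1$. By the $\eps$-net theorem \cite{HW,BEHW}, if $n'\ge\max\{m+1,8/q\}$, then some halfspace of probability greater than $q$ is missed with probability at most $2(2en'/(m+1))^{m+1}2^{-qn'/2}$. For $q=e^{-(1-\eps)L}$ this is $\exp(O(sL^2)-\Omega(se^{\eps L}))=o(1)$.
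\end{proof}

Finally, if some $x$ with $\sgn(x)=\sigma$ is the unique solution of \eqref{BP}, then strict complementarity in linear programming \cite{GT} gives $y\in\R^m$ with
\begin{equation}\label{cert}
\langle y,a_j\rangle=\sigma_j\quad(j\in S),\qquad\langle y,a_j\rangle<1\quad(j\notin S).
\end{equation}
In the signed case $y$ can be chosen so that also $\langle y,a_j\rangle>-1$ for $j\notin S$.

\section{Nonlinear certificates}\label{sec:upper}
\subsection{A fixed sign pattern}
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The hypothesis gives $d\ge(1+\eps-o(1))\lambda L/V$. There are constants $c_1,C_0>0$ such that w.h.p.
\begin{equation}\label{degrees}
\max_jd_j\le C_0d,\qquad\min_{j\in S}d_j\ge c_1d.
\end{equation}
Only the Bernoulli ensemble needs an argument. There $d\ge(1+\eps)\log s$, so $d\gtrsim L+\log s=\log n$, and the first bound follows from Chernoff's inequality. The second follows from $\PP(d_j<c_1d)\le\exp(-d(1-c_1+c_1\log c_1))$ with $c_1$ small.

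\smallskip
\textbf{Step 1: the certificate.} In the signed case let $\phi(k)$ be $\arsinh(k/\kappa)$ clipped to $[-M,M]$, where $\kappa=\kappa_*$ in the regular ensemble and $\kappa=\lambda$ in the Bernoulli ensemble. In the nonnegative case let $\phi(k)$ be $\log(k/\lambda)$ clipped to $[-M,M]$, with $\phi(0)=-M$. Put $t=\E\phi(Z+1)$. In the signed case, symmetry gives $\E\phi(Z-1)=-t$. The Poisson identity $\E[Nf(N)]=\lambda\E f(N+1)$, applied to the numbers of positive and negative summands, yields $\lambda t=\E[Z\phi(Z)]$.

As $M\to\infty$, the number $t$ has a positive limit. Moreover, $\E e^{\phi(Z)}$ tends to $\varrho(\kappa)/\kappa$ in the signed case and to $1$ in the nonnegative case. Hence in all cases
\[
\lambda\big(t-\Gamma(\E e^{\phi(Z)})\big)\longrightarrow V.
\]
We can therefore fix $M$ and $\delta\in(0,t/2)$ such that, for large $n$,
\begin{equation}\label{rate}
d\big(t-\Gamma(\E e^{\phi(Z)})-2\delta\big)\ge(1+\eps/2)L.
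\end{equation}
Define $y_i=\phi(Z_i)$ and $w=A^Ty/(td)$. By \eqref{degrees}, $\|w\|_\infty\le K:=MC_0/t$.

\smallskip
\textbf{Step 2: few columns are exceptional.} Let $\theta>0$ be a small constant, chosen at the end. Call $j\notin S$ exceptional if $|w_j|>1-\delta/t$ in the signed case, or if $w_j>1-\delta/t$ in the nonnegative case. The vector $y$ depends only on the columns in $S$. Condition on them. By Lemma \ref{lem:lln}, \eqref{mgf} and \eqref{rate}, w.h.p.\ each $j\notin S$ is exceptional with conditional probability at most $2e^{-(1+\eps/2)L}$. The expected number of such indices is then at most $2se^{-\eps L/2}=o(s)$.

A row is private to $j\in S$ if $a_j$ is the only column in $S$ that meets it. Call $j\in S$ exceptional if $|w_j-\sigma_j|>\theta$ or if $j$ has fewer than $e^{-\lambda}d/2$ private rows. Let $Z_i^j,N_i^j$ be the row sums formed without column $j$, and let $G$ be bounded. Given the other columns, the variable $\frac1d\sum_iA_{ij}G(Z_i^j,N_i^j)$ has mean $\frac1m\sum_iG(Z_i^j,N_i^j)$ and variance at most $\|G\|_\infty^2/d$. By Lemma \ref{lem:lln} it converges in probability to $\E G(Z,N)$. Taking $G=\phi(Z+\sigma_j)$ and $G=\mathbf 1_{\{N=0\}}$ shows that $j$ is exceptional with probability $o(1)$, uniformly in $j\in S$.

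By Markov's inequality, the set $B$ of all exceptional indices has size $o(s)$ w.h.p. Every $j\in B$ has $d_j\ge d\min\{c_1,t/(2M)\}$. So Lemma \ref{lem:small} gives, w.h.p.\ for all $v$,
\begin{equation}\label{onB}
\|v_B\|_1\le C_1\big(\theta\|v\|_1+\|Av\|_1/d\big).
\end{equation}
Here and below the constants do not depend on $\theta$.

\smallskip
\textbf{Step 3: conclusion.} Let $v=z-x$. If row $i$ is private to $j$, then $|v_j|\le|(Av)_i|+|(Av_{S^c})_i|$. Summing over private rows gives
\[
\tfrac12e^{-\lambda}d\,\|v_{S\setminus B}\|_1\le\|Av\|_1+C_0d\|v_{S^c}\|_1,
\]
and hence
\begin{equation}\label{private}
\|v\|_1\le C_2\big(\|v_{S^c}\|_1+\|v_B\|_1+\|Av\|_1/d\big).
\end{equation}
For $j\notin S\cup B$ we have $|v_j|-w_jv_j\ge(\delta/t)|v_j|$; in the nonnegative case this uses $v_j\ge0$. Therefore
\begin{align*}
\|z\|_1-\|x\|_1&\ge\langle\sigma,v\rangle+\|v_{S^c}\|_1\\
&\ge\langle w,v\rangle+\frac\delta t\|v_{S^c}\|_1-\theta\|v\|_1-(K+1)\|v_B\|_1.
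\end{align*}
Also $|\langle w,v\rangle|\le M\|Av\|_1/(td)$. Inserting \eqref{private} and \eqref{onB}, we get
\[
\|z\|_1-\|x\|_1\ge\Big(\frac{\delta}{tC_2}-C_3\theta\Big)\|v\|_1-\frac{C_3}d\|Av\|_1.
\]
For small $\theta$ this is \eqref{robust}.
\end{proof}

\subsection{All signals at once}
For uniform recovery we take a union bound over the large entries of an approximate kernel vector, and test the remaining entries against a certificate of the same kind. This reduces the problem to an exponential moment for a single row.

Put $\beta=e-1$. A \emph{score} with parameters $\lambda>0$ and $b\in[-1,1]$ is a function
\begin{equation}\label{score}
\psi(t)=t\phi(t)-\lambda\big(\gamma\cosh\phi(t)+\gamma b\sinh\phi(t)-1-\log\gamma\big),
\end{equation}
where $\gamma>0$ and $\phi:\R\to[-1,1]$. The next two lemmas are proved in the appendix. The first one nearly attains the Gaussian value for arbitrary vectors. For a sign vector that value is $(1+\beta)^{-1/2}=e^{-1/2}$, and the second lemma improves on it strictly.

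\begin{lemma}\label{lem:clt}
For all $X\ge1$ and $\delta>0$ there is an integer $\lambda_1$ such that, for every $b\in[-1,1]$, some score $\psi_1$ with parameters $\lambda_1,b$ has the following property. Let $s\ge s_0(X,\delta)$ and $\|x\|_1\le2s$, and let $x'$ be $x$ with its entries of modulus greater than $X$ set to zero. If the $\xi_j$ are independent Bernoulli $\lambda_1/s$ variables, then
\[
\E\exp\Big(-\beta\psi_1\Big(\sum_jx_j\xi_j\Big)\Big)\le\big(1+\beta\|x'\|_2^2/s\big)^{-1/2}+\delta.
\]
\end{lemma}

\begin{lemma}\label{lem:gain}
There are an integer $\lambda_0$ and numbers $g,\vartheta>0$ such that, for every $b\in[-1,1]$, some score $\psi_0\ge-1$ with parameters $\lambda_0,b$ satisfies
\[
\E\exp\big(-\beta\psi_0(N_+-N_-)+\vartheta(N_++N_--\lambda_0)\big)\le e^{-1/2-3g},
\]
where $N_\pm$ are independent Poisson variables with means $\lambda_0(1\pm b)/2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
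It suffices to give a random matrix that works w.h.p.\ along every sequence with $s,L\to\infty$.

\smallskip
\textbf{Step 1: the matrix.} Take $\lambda_0,g$ from Lemma \ref{lem:gain}. Choose $\zeta\in(0,1)$ with $8\beta\lambda_0\sqrt\zeta\le g$. Next choose $\alpha\in(0,1)$ so small that
\begin{equation}\label{alpha}
(1-\alpha)\Big(\frac12+\frac\zeta5\Big)>\frac{1+\alpha g}2.
\end{equation}
Then choose $\delta\in(0,\zeta)$ so small that
\begin{equation}\label{delta}
\begin{split}
(1+\beta(1-\delta)^2)^{-1/2}+\delta&\le e^{-1/2+\alpha g},\\
(1+\beta(1+\zeta))^{-1/2}+\delta&\le e^{-1/2-\zeta/5}.
\end{split}
\end{equation}
The second condition can be met because $\frac12\log(1+\beta\zeta/e)>\zeta/5$ on $(0,1)$.

Let $\ell=2eL/(1+\alpha g)$, $\ell_0=\lfloor\alpha\ell\rfloor$ and $\ell_1=\lfloor(1-\alpha)\ell\rfloor$. For $r=0,1$ let $A^r$ be independent matrices from the regular ensemble, with $m_r=s\ell_r$ rows and $D_r=\lambda_r\ell_r$ ones per column. To specify $\lambda_1$, apply Lemma \ref{lem:small} to $A^0$ with $\theta=\delta/4$, set $X=2/\eta$, and use Lemma \ref{lem:clt}. Stack the two blocks to form $A$. Then $m=m_0+m_1\le2esL/(1+\alpha g)$, $d=D_0+D_1=O(L)$, and
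\begin{equation}\label{budget}
esL=\Big(\frac{1+\alpha g}2+o(1)\Big)m.
\end{equation}

The last constant is a small $\eps>0$. Constants in $O(\cdot)$ do not depend on it. Call $v$ \emph{critical} if
\[
\|v\|_1=2s,\qquad\|Av\|_1\le\eps ds,\qquad\|v_S\|_1\ge(1-\eps)s\ \text{ for some }|S|=s.
\]
If no vector is critical, then by homogeneity the robust nullspace property holds with $\rho=\frac{1-\eps}{1+\eps}$ and $\tau=\frac2{\eps d}$. We show that w.h.p.\ no vector is critical.

\smallskip
\textbf{Step 2: discretization.} Suppose that $v$ is critical and that $A^0$ satisfies the conclusion of Lemma \ref{lem:small}. Put
\[
T=S\cup\{j:|v_j|>1/\beta\},\qquad u=v_{T^c}.
\]
Since $\|v_{S^c}\|_1\le(1+\eps)s$, we have
\begin{equation}\label{count}
|T|+\beta\|u\|_1\le s+\beta\|v_{S^c}\|_1\le(e+2\eps)s\le3s.
\end{equation}
Let $x$ be $v_T$ with each entry rounded toward zero to a multiple of $\eps$, and define $x'$ as in Lemma \ref{lem:clt}. Let $\sigma\in\{\pm1\}^S$ list the signs of $v_S$, with zeros given either sign. At most $\eta s$ entries of $v$ exceed $X$ in modulus. By Lemma \ref{lem:small} their total mass is at most $\delta s/2+O(\eps s)$. So for small $\eps$,
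\begin{equation}\label{pattern}
\|x\|_1\le2s,\qquad\|x-x'\|_1\le\delta s,\qquad\langle x',\sigma\rangle\ge(1-\delta)s.
\end{equation}

A \emph{pattern} is any quadruple $(S,T,\sigma,x)$ with $S\subset T$, $|S|=s$, $|T|\le3s$, $\sigma\in\{\pm1\}^S$ and $x\in(\eps\mathbb Z)^T$ that satisfies \eqref{pattern}. The number of patterns with $|T|=k$ is at most $\binom nkC_\eps^s\le e^{kL+o(m)}$. Every pattern has $\|x'\|_2^2\ge(1-\delta)^2s$. Call it \emph{flat} if $\|x'\|_2^2\le(1+\zeta)s$. A flat pattern has $\|x'-\sigma\|_2^2\le(\zeta+2\delta)s\le3\zeta s$, and therefore
\begin{equation}\label{flat}
\|x-\sigma\|_1\le4\sqrt\zeta\,s.
\end{equation}

\smallskip
\textbf{Step 3: the certificate of a pattern.} Let $b_0=\sum_j\sigma_j/s$, and let $b_1$ be $\sum_jx_j/s$ clipped to $[-1,1]$. Let $\psi_0,\psi_1$ be the scores given by Lemmas \ref{lem:gain} and \ref{lem:clt} for $b_0,b_1$, with associated $\phi_r$ and $\gamma_r$. Let $\iota=1$ for a flat pattern and $\iota=0$ otherwise. Applying functions coordinatewise, define $y=(y^0,y^1)$ and $\Psi$ by
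\[
y^0=\iota\,\phi_0(A^0\sigma),\quad y^1=\phi_1(A^1x),\quad
\Psi=\iota\sum_i\psi_0((A^0\sigma)_i)+\sum_i\psi_1((A^1x)_i).
\]
Both depend only on the pattern and on the columns in $T$. Set
\begin{gather*}
\Lambda_r^\pm=D_r\log\Big(\frac1{m_r}\sum_ie^{\pm y_i^r}\Big),\qquad\Lambda^\pm=\Lambda_0^\pm+\Lambda_1^\pm,\\
W=\sum_{j\notin T}\max\big\{0,\ \langle y,a_j\rangle-\Lambda^+-L,\ -\langle y,a_j\rangle-\Lambda^--L\big\}.
\end{gather*}
For a fixed pattern, \eqref{mgf} gives
\begin{equation}\label{W}
\E\big[e^W\mid(a_j)_{j\in T}\big]\le(1+2e^{-L})^n\le e^{2s}.
\end{equation}
We claim that the pattern of a critical vector satisfies
\begin{equation}\label{key}
\beta\Psi\le W+(es-|T|)L+\iota gm_0+O(\eps m).
\end{equation}

Write $u=u_+-u_-$ for the decomposition into positive and negative parts. We have $\|y\|_\infty\le1$, $\|u\|_\infty\le1/\beta$ and $\|A(x+u)\|_1\le4\eps ds$. Hence
\begin{equation}\label{test}
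\begin{split}
\langle y,Ax\rangle&\le-\langle y,Au\rangle+O(\eps m)\\
&\le W/\beta+\|u\|_1L+\|u_-\|_1\Lambda^++\|u_+\|_1\Lambda^-+O(\eps m).
\end{split}
\end{equation}
All columns have $d$ ones, so $|\sum_jx_j+\sum_ju_j|\le4\eps s$. Recall also that $\|u\|_1\le(1+\eps)s$. Thus the numbers $\Delta_r=|b_rs+\sum_ju_j|$ satisfy $\Delta_1=O(\eps s)$ and, for a flat pattern, $\Delta_0\le4\sqrt\zeta s+O(\eps s)$. Using $\Lambda_r^++\Lambda_r^-\ge0$ and $|\Lambda_r^\pm|\le D_r$, we get
\begin{align*}
\|u_-\|_1\Lambda_r^++\|u_+\|_1\Lambda_r^-
&=\|u\|_1\frac{\Lambda_r^++\Lambda_r^-}2-\Big(\sum_ju_j\Big)\frac{\Lambda_r^+-\Lambda_r^-}2\\
&\le s\Big(\frac{1+b_r}2\Lambda_r^++\frac{1-b_r}2\Lambda_r^-\Big)+(\eps s+\Delta_r)D_r.
\end{align*}
Since $\log q\le\gamma_rq-1-\log\gamma_r$ and $sD_r=\lambda_rm_r$, the first term on the right is at most
\[
\sum_i\lambda_r\big(\gamma_r\cosh y_i^r+\gamma_rb_r\sinh y_i^r-1-\log\gamma_r\big).
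\]
If $\iota=0$, block $0$ contributes nothing to \eqref{test}. If $\iota=1$, then $\langle y^0,A^0x\rangle\ge\langle y^0,A^0\sigma\rangle-4\sqrt\zeta\lambda_0m_0$ by \eqref{flat}. Substituting these bounds in \eqref{test} gives
\[
\Psi\le W/\beta+\|u\|_1L+8\iota\sqrt\zeta\lambda_0m_0+O(\eps m).
\]
By \eqref{count} and the choice of $\zeta$, this proves \eqref{key}.

\smallskip
\textbf{Step 4: the union bound.} Fix a pattern. By \eqref{W} and Markov's inequality, \eqref{key} holds with probability at most
\[
\exp\big((es-|T|)L+\iota gm_0+O(\eps m)+2s\big)\,\E e^{-\beta\Psi}.
\]
A column of $A^r$ is a Bernoulli $\lambda_r/s$ column conditioned to have $D_r$ ones, an event of probability $\Omega(D_r^{-1/2})$. In an upper bound for the expectation we may therefore replace the columns in $T$ by Bernoulli columns, at the cost of a factor $e^{O(s\log d)}=e^{o(m)}$. Before doing so, we multiply $e^{-\beta\Psi}$ by
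\[
\exp\Big(\iota\vartheta\sum_i\Big(\sum_{j\in S}A_{ij}^0-\lambda_0\Big)\Big),
\]
which equals one in the regular ensemble.

After the replacement the rows are independent. By Lemma \ref{lem:clt} and \eqref{delta}, each row of $A^1$ contributes at most $e^{-1/2+\alpha g}$, and at most $e^{-1/2-\zeta/5}$ if the pattern is not flat. For a flat pattern, each row of $A^0$ contributes at most $e^{-1/2-3g}+o(1)$ by Lemma \ref{lem:gain}. This Poisson approximation is uniform in $b_0$: the total variation error is at most $\lambda_0^2/s$, and the integrand has bounded second moment because $\psi_0\ge-1$.

Now sum over the patterns and use \eqref{budget}. The flat patterns have total probability at most $\exp((E_1+O(\eps)+o(1))m)$, where
\[
E_1=\frac{1+\alpha g}2+\alpha g-\alpha\Big(\frac12+3g\Big)-(1-\alpha)\Big(\frac12-\alpha g\Big)\le-\frac{\alpha g}2.
\]
For the other patterns the same bound holds with $E_1$ replaced by $\frac{1+\alpha g}2-(1-\alpha)(\frac12+\frac\zeta5)$, which is negative by \eqref{alpha}. Both probabilities tend to zero if $\eps$ is small enough.
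\end{proof}

\section{Lower Bound \& Phase Transition}\label{sec:lower}
Below the threshold we must exclude every vector $y$ satisfying \eqref{cert}, however irregular its coordinates are. We show that any such $y$ defines a halfspace too likely to be missed by all the columns outside $S$. The following estimate needs no bound on $y$.

\begin{lemma}\label{lem:depth}
Let $y\in\R^m$, let $R\subset[m]$ be nonempty, and let $\pi$ be a probability vector supported on $\{i\notin R:y_i\le\min_Ry\}$. Let $1\le D\le m$ satisfy $D\sum_i\pi_iy_i\ge1$. Let $i_1,\dots,i_{D-1}$ be independent with law $\pi$, and let $U$ be a uniform $D$-subset of $[m]$. Then for every $H$,
\[
\PP\Big(\sum_{i\in U}y_i\ge1\Big)\ge\frac{|R|}me^{-H}\Big[\frac1D-D^2\|\pi\|_2^2-\PP\Big(\sum_{l<D}\log(m\pi_{i_l})>H\Big)\Big].
\]
\end{lemma}
\begin{proof}
Let $q=\min_Ry$, and choose $i_D$ uniformly in $R$, independently of the other indices. The variable $Y=\sum_{l<D}(q-y_{i_l})$ is nonnegative, and $\E Y\le(1-1/D)(Dq-1)$, where $Dq\ge1$. By Markov's inequality, $Y\le Dq-1$ with probability at least $1/D$. On this event $\sum_{l\le D}y_{i_l}\ge1$.

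The bracket is thus a lower bound for the probability that the indices are distinct, that $\sum_ly_{i_l}\ge1$, and that $\sum_{l<D}\log(m\pi_{i_l})\le H$. Each such tuple has probability at most $m^{-D}e^Hm/|R|$. Under uniform sampling without replacement it has probability at least $m^{-D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We may argue along subsequences. In the Bernoulli ensemble, if $d\le(1-\eps)\log s$, each column vanishes with probability $(1-p)^m\ge s^{-1+\eps/2}$. Then w.h.p.\ a column in $S$ vanishes, and recovery fails. We may therefore assume that $m\le(1-\eps)sL/V$, and that $d\to\infty$ in the Bernoulli ensemble. In particular, $1\le d=O(L)$ and $m\gtrsim s$.

\smallskip
\textbf{Step 1: a tilted column.} Fix a small $\delta>0$. In the nonnegative case let $f(k)=k$. In the signed case let
\[
f(k)=\sqrt{k^2+\kappa^2}+k=\kappa e^{\arsinh(k/\kappa)},
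\]
where $\kappa=(1-\delta)\kappa_*$ in the regular ensemble and $\kappa=\lambda$ in the Bernoulli ensemble. Put
\[
\varrho=\E f(Z),\qquad I=\E\Big[\frac{f(Z)}\varrho\log\frac{f(Z)}\varrho\Big]\ge0.
\]
Let $D=d$ in the regular ensemble and $D=\lceil(1+\delta)\varrho m/s\rceil$ in the Bernoulli ensemble. We claim that
\begin{equation}\label{cost}
DI-\log\PP(d_1=D)\le\big(V+\delta'+o(1)\big)\frac ms,
\end{equation}
where $\delta'\to0$ as $\delta\to0$. In the nonnegative case $\varrho=\lambda$ and $\varrho I=V$. In the signed case symmetry gives
\[
\varrho I=\E[Z\arsinh(Z/\kappa)]+\varrho\log(\kappa/\varrho).
\]
In the regular ensemble $D\sim\lambda m/s$, and $\varrho\to\lambda$ as $\delta\to0$, so \eqref{cost} follows. In the Bernoulli ensemble Stirling's formula gives $-\log\PP(d_1=D)=D\log(D/d)-D+d+o(d)$. As $\delta\to0$, the coefficient of $m/s$ therefore tends to $\varrho I+\varrho\log(\varrho/\lambda)-\varrho+\lambda=V$.

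\smallskip
\textbf{Step 2: removing the extreme rows.} Suppose that $y$ is a certificate as in \eqref{cert}. The estimates below hold for all such $y$ simultaneously, on an event of probability $1-o(1)$. Let $R_+$ and $R_-$ consist of the $\lceil m/L^3\rceil$ rows where $y$ is largest and smallest, respectively, and put $R=R_+\cup R_-$. Let $S'$ consist of the columns in $S$ that do not meet $R$, and let $Z_i'=(A\sigma_{S'})_i$. By Lemma \ref{lem:lln},
\[
|S\setminus S'|\le\sum_{i\in R}N_i\le\Big(|R|\sum_iN_i^2\Big)^{1/2}=O(sL^{-1/2}).
\]
By Markov's inequality, $\sum_{j\in S}d_j^2\le L^{1/4}sd^2$ w.h.p. By Cauchy--Schwarz, the columns in $S\setminus S'$ then contain $O(sdL^{-1/8})=o(m)$ ones. Thus $Z_i'=Z_i$ outside $o(m)$ rows. Moreover, $|Z_i'|\le N_i$ and $\sum_iN_i^4=O(m)$. So for each fixed $G$ of at most quadratic growth,
\begin{equation}\label{lln2}
\frac1m\sum_{i\notin R}G(Z_i')=\E G(Z)+o(1).
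\end{equation}

By \eqref{cert}, $\sum_{i\notin R}y_iZ_i'=|S'|$. In the signed case $f(k)-f(-k)=2k$. After replacing $(y,\sigma)$ by $(-y,-\sigma)$ in that case if necessary, we have in both cases
\[
\sum_{i\notin R}y_if(Z_i')\ge|S'|.
\]
Let $F=\sum_{i\notin R}f(Z_i')=(\varrho+o(1))m$, and put $\pi_i=f(Z_i')/F$ for $i\notin R$. We have $D|S'|\ge F$ for large $n$. In the Bernoulli ensemble this follows from the choice of $D$. In the regular ensemble it follows from $\varrho<\lambda$ in the signed case, and it is an equality in the nonnegative case. Hence $D\sum_i\pi_iy_i\ge1$.

\smallskip
\textbf{Step 3: the halfspace is likely.} Apply Lemma \ref{lem:depth} with the set $R_+$ and $H=D(I+\delta)+\delta L$. By \eqref{lln2} and \eqref{regime}, $D^2\|\pi\|_2^2=O(D^2/m)=o(1/D)$. For a small fixed $\tau\in(0,1)$, \eqref{lln2} also gives
\[
\sum_i\pi_i(m\pi_i)^\tau=\E(f(Z)/\varrho)^{1+\tau}+o(1)\le e^{\tau(I+\delta)}.
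\]
So the last probability in Lemma \ref{lem:depth} is at most $e^{-\tau\delta L}=o(1/D)$. Given its degree, a column is uniformly distributed. By \eqref{cost}, the halfspace $\{a:\langle y,a\rangle\ge1\}$ therefore has probability at least
\[
\frac{\PP(d_1=D)e^{-H}}{2DL^3}\ge\exp\Big(-(V+\delta')\frac ms-O(\delta L)-o(L)\Big)>e^{-(1-\eps/2)L},
\]
provided $\delta$ is small. By Lemma \ref{lem:net} it contains a column outside $S$. This contradicts \eqref{cert}.
\end{proof}

\subsection{Comparison with Gaussian matrices}
Take $\lambda=1$ in the signed case. Then $\PP(Z=k)=e^{-1}\sum_{j\ge0}2^{-2j-|k|}/(j!(j+|k|)!)$. For $k=0,\dots,6$ these probabilities are
\[
0.465760,\ \ 0.207910,\ \ 0.049939,\ \ 0.008155,\ \ 0.001007,\ \ 0.000100,\ \ 0.000008.
\]
With $\kappa=0.5545$ we obtain, to four decimals, $\E[Z\arsinh(Z/\kappa)]=1.1024$, $\varrho(\kappa)=1.0000$ and $\log\kappa=-0.5897$. So $V=0.5127$ in the regular ensemble. In the same way $\Phi(1)=0.4251$, and $\E[N\log N]=e^{-1}\sum_{k\ge2}\log k/(k-1)!=0.5734$. These values give the table in the introduction. They also show that the Gaussian curve does not describe matrices of fixed column degree.

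\begin{corollary}\label{cor:fixed}
Let $d$ be a sufficiently large fixed integer, let $m=ds$ and $n=\lfloor se^{d/1.97}\rfloor$, and let $x$ have $s$ nonzero entries with independent uniform signs. For all large $s$, basis pursuit recovers $x$ with probability at least $0.99$ in the regular ensemble. For a Gaussian matrix of the same size, the probability tends to zero as $s\to\infty$.
\end{corollary}
\begin{proof}
If the first claim failed, there would be a sequence of counterexamples with $d\to\infty$ and $s\ge d^4$. It would satisfy \eqref{regime} with $\lambda=1$ and $m/(sL)\to1.97>1/V$, contradicting Theorem \ref{thm:main}(a). For Gaussian matrices with $m/n\to\delta$, recovery fails w.h.p.\ if $s/m$ stays above a constant larger than $\rho_W(\delta)$, and $\rho_W(\delta)\sim1/(2\log(1/\delta))$ as $\delta\to0$ \cite{DT,ALMT}. Here $\delta=de^{-d/1.97}$, so $\rho_W(\delta)\sim0.985/d$, while $s/m=1/d$.
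\end{proof}

To complete the comparison for uniform recovery, we check that the constant $2e$ of \cite{DT} is necessary for Gaussian matrices.

\begin{proposition}\label{prop:gauss}
Let $s,L\to\infty$ and $m\le(1-\eps)2esL$ with $\eps\in(0,1)$ fixed. Then w.h.p.\ a standard Gaussian $m\times n$ matrix has a kernel vector $v$ with $\|v_S\|_1>\|v_{S^c}\|_1$ for some set $S$ of size $s$.
\end{proposition}
\begin{proof}
Deleting rows enlarges the kernel, so we may take $m=\lfloor(1-\eps)2esL\rfloor$. From the first half of the columns form $s$ disjoint groups of size $q=\lfloor n/(2s)\rfloor$. For a set $S$ with one column from each group, let $z_S=\sum_{j\in S}a_j$ and $E_S=\{\|z_S\|_2^2\le sm/e\}$. By Cram\'er's theorem, $\PP(E_S)=e^{-m/(2e)+o(m)}$.

If $|S\cap S'|=rs$, then for every $t\ge0$ the exponential Markov inequality gives
\[
\PP(E_S\cap E_{S'})\le e^{tm/e}\big(1+2t+t^2(1-r^2)\big)^{-m/2}.
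\]
Take $t=\beta(1-r/2)$. Since $(1-r/2)(1+r)\ge1$ on $[0,1]$, the expression in parentheses is at least $Q(r)=1+\beta(2-r)+\beta^2(1-r)(1-r/2)$. The quadratic $Q$ interpolates $e^{2-r}$ at $r=0,1,2$. The third derivative of $e^{2-r}$ is negative, so $Q(r)\ge e^{2-r}$ on $[0,1]$. Hence $\PP(E_S\cap E_{S'})\le e^{-(2-r)m/(2e)}$.

The fraction of pairs with overlap $rs$ is at most $2^sq^{-rs}\le e^{-rm/(2e)+o(m)}$. By the second moment method, some $E_S$ occurs with probability at least $e^{-o(m)}$. The function $\min_S\|z_S\|_2$ is $\sqrt s$-Lipschitz in the entries. By Gaussian concentration, w.h.p.\ some $S$ has $\|z_S\|_2^2\le(1+o(1))sm/e$, that is, $\|z_S/s\|_2^2\le2(1-\eps+o(1))L$.

By Lemma \ref{lem:net} and the Gaussian tail estimate, w.h.p.\ every halfspace at distance $\sqrt{2(1-\eps/2)L}$ from the origin contains a column from the second half. The convex hull of those columns thus contains the centered ball of that radius. So $z_S=Au$ for some $u$ supported on the second half with $\|u\|_1<s$. Take $v=\mathbf 1_S-u$.
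\end{proof}

\section{Applications in nonnegative compressed sensing}\label{sec:app}
For nonnegative signals, minimizing the residual over the positive orthant can replace basis pursuit and needs no estimate of the noise. This was developed for binary matrices in \cite{KJ,PBJ,Abdalla}. Theorem \ref{thm:main} gives the exact number of measurements for these decoders in the regular ensemble.

\begin{corollary}
Let $A$ be from the regular ensemble, assume \eqref{regime}, fix a set $S$ of size $s$, and let $V=\E[N\log(N/\lambda)]$. If $m\ge(1+\eps)sL/V$, then w.h.p.\ the following holds for all $x\ge0$, all $\xi\in\R^m$ and $q\in\{1,2\}$. Every minimizer $\hat x$ of $\|Az-(Ax+\xi)\|_q$ over $z\ge0$ satisfies
\[
\|\hat x-x\|_1\le C(\lambda,\eps)\Big(\|x_{S^c}\|_1+\frac{m^{1-1/q}}d\|\xi\|_q\Big).
\]
If $m\le(1-\eps)sL/V$, then w.h.p.\ every $x\ge0$ with support $S$ has the same measurements as another nonnegative vector.
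\end{corollary}
\begin{proof}
For $z\ge0$ we have $\|z\|_1=\langle\mathbf 1,Az\rangle/d$. All feasible points of \eqref{BP} therefore have the same norm, and the second claim is Theorem \ref{thm:main}(b). For the first, \eqref{robust} extends by continuity to $x_S$ and gives
\[
c\|\hat x-x_S\|_1\le\frac{C+1}d\|A(\hat x-x_S)\|_1\le(C+1)\Big(\frac{\|A(\hat x-x)\|_1}d+\|x_{S^c}\|_1\Big).
\]
By minimality, $\|A(\hat x-x)\|_q\le2\|\xi\|_q$. H\"older's inequality finishes the proof.
\end{proof}

\section{Conclusion}
At density of order $1/s$, the $\ell_1$ phase transition of a random binary matrix is governed by the Poisson law of its row sums. We computed the transition for a fixed sign pattern, and showed that sparse binary matrices can outperform Gaussian ones in both nonuniform and uniform recovery. We have not determined the exact transition for a fixed small degree, or the smallest constant that can replace $2e$ in Theorem \ref{thm:uniform}.

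\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:small}]
Put $\theta'=\theta/5$ and $\ex(J)=\sum_{j\in J}d_j-|R(J)|$. Condition on the degrees, all at most $C_0d$. For $|J|=k$, reveal the ones of the columns in $J$ one at a time. There are at most $C_0dk$ of them, and each lands in a row already used with conditional probability at most $2C_0pk$. If $k\le4\eta s$ and $\eta$ is small, the binomial tail bound gives
\[
\PP(\ex(J)\ge\theta'dk)\le\big(2eC_0^2pk/\theta'\big)^{\theta'dk}\le(k/s)^{\theta'dk/2}.
\]
Since $\binom nk\le(e^{L+1}s/k)^k$, a union bound over all such $J$ gives at most $\sum_{k\ge1}(e^{L+1}(4\eta)^{\theta'd/2-1})^k$. This is $o(1)$ for small $\eta$, because $d\ge c_0L$. So with $k_0=\lceil\eta s\rceil$, w.h.p.\ $\ex(J)\le\theta'd|J|$ whenever $|J|\le3k_0$.

Given $v$ and $B$, enlarge $B$ to contain the $k_0$ largest entries of $v$ in modulus, so that $|B|\le2k_0$. For $i\in R(B)$ let $\mu_i=\max\{|v_j|:j\in B,\ A_{ij}=1\}$. Then
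\[
E:=\sum_{j\in B}d_j|v_j|-\sum_{i\in R(B)}\mu_i=\int_0^\infty\ex(\{j\in B:|v_j|>t\})\,dt\le\theta'd\|v\|_1.
\]
Put $n_j=|R(\{j\})\cap R(B)|$. The triangle inequality in each row gives
\[
\sum_{i\in R(B)}\mu_i\le\|Av\|_1+E+\sum_{j\notin B}n_j|v_j|.
\]
Split $B^c$ into consecutive blocks of size $k_0$, the last possibly smaller, in order of decreasing $|v_j|$. Each block $J$ has $\sum_{j\in J}n_j\le\ex(B\cup J)\le3\theta'dk_0$. Its entries are bounded by the average modulus over the preceding block, or over the $k_0$ largest entries in the case of the first block. Hence $\sum_{j\notin B}n_j|v_j|\le3\theta'd\|v\|_1$. Adding the estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Write $\lambda=\lambda_1$ and $h=\lambda^{-1/2}$. For $t\in\R$ let $u=h(t-b\lambda)$, and let $\bar u$ be $u$ clipped to $[-h^{-1/10},h^{-1/10}]$. Take $\phi(t)=h\bar u$ and $\gamma=1$ in \eqref{score}. Then
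\[
\psi_1(t)=u\bar u-\bar u^2/2+O(h|\bar u|^3)\ge\bar u^2/2-O(h^{7/10}).
\]
So $e^{-\beta\psi_1(t)}\le e^{-\beta u^2/2}+\delta/3$ for all $t$ and $b$ if $\lambda$ is large.

Condition on the $\xi_j$ with $|x_j|>X$, and put $p=\lambda/s$. At $t=\sum_jx_j\xi_j$, the variable $u$ is a constant plus $\sum_jhx_j'(\xi_j-p)$. This sum has variance $\varsigma^2=(1-p)\|x'\|_2^2/s$. The third absolute moments of its terms add up to at most $h^3p\sum_j|x_j'|^3\le2X^2h$. By Lindeberg's replacement argument, replacing the sum by a Gaussian changes $\E e^{-\beta u^2/2}$ by $O(X^2h)$, which is at most $\delta/3$ for large $\lambda$. For a Gaussian $u$ with variance $\varsigma^2$ and any mean, $\E e^{-\beta u^2/2}\le(1+\beta\varsigma^2)^{-1/2}$. Finally, dropping the factor $1-p$ costs at most $\delta/3$ when $s$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
Write $\lambda=\lambda_0$, $h=\lambda^{-1/2}$, $\omega=1/e$ and $\nu=1-\omega$, so that $\beta=\nu/\omega$. We expand the expectation as $h\to0$. All error terms are uniform in $b\in[-1,1]$.

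\smallskip
\textbf{Step 1: the score.} For real $a$, define Hermite polynomials by $e^{hy-ah^2/2}=\sum_kh^kH_k^a(y)/k!$. They satisfy $(H_k^a)'=kH_{k-1}^a$. Put
\[
K_a(y)=h^{-2}\Big(e^{-ah^2/2}(\cosh hy+b\sinh hy)-1+\frac{ah^2}2-bhy\Big)=\frac{y^2}2+P_a(y),
\]
where
\[
P_a=\frac{bh}{3!}H_3^a+\frac{h^2}{4!}H_4^a+\frac{bh^3}{5!}H_5^a+\frac{h^4}{6!}H_6^a+\cdots.
\]
With $u$ and $\bar u$ as in the preceding proof, choose
\[
\gamma=e^{-\omega h^2/2},\qquad\vartheta=\nu h^2/2,\qquad y=\bar u-P_\omega'(\bar u),\qquad\phi(t)=hy.
\]
For small $h$ we have $|\phi|\le1$, and $\psi_0(t)=uy-K_\omega(y)$. If $|u|\le h^{-1/10}$, this equals
\begin{equation}\label{psi0}
\frac{u^2}2-\frac12P_\omega'(u)^2-P_\omega\big(u-P_\omega'(u)\big)=\frac{u^2}2+O\big(h(1+|u|)^3\big).
\end{equation}
Outside this range $y$ is constant on each side and has the sign of $u$, so $\psi_0$ increases with $|u|$. In particular, $\psi_0\ge-1$ for small $h$.

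\smallskip
\textbf{Step 2: the expansion.} Let $U=h(N_+-N_--b\lambda)$. The Poisson generating function gives
\[
\chi(\xi):=\E\exp\big(i\xi U+\vartheta(N_++N_--\lambda)\big)=\exp\big(-\xi^2/2+P_{-\nu}(i\xi)\big),
\]
and $|\chi(\xi)|\le\chi(0)=O(1)$. Taylor expansion in $h$ yields polynomials $f_k,q_k$, with coefficients polynomial in $b$, such that
\begin{align*}
e^{-\beta\psi_0(t)}&=e^{-\beta u^2/2}\sum_{k=0}^4h^kf_k(u)+O(h^5)&&(u\in\R),\\
\chi(\xi)&=e^{-\xi^2/2}\sum_{k=0}^4h^kq_k(i\xi)+O(h^5)&&(|\xi|\le h^{-1/10}).
\end{align*}
Indeed, for $|u|,|\xi|\le h^{-1/10}$ the corrections in the exponents are $o(1)$, and the Gaussian factors absorb the polynomial growth of the remainders. For $|u|>h^{-1/10}$ both sides of the first formula are $O(h^5)$.

Let $F(u)=f(u)e^{-\beta u^2/2}$ with $f$ a polynomial. Fourier inversion gives
\[
\E\big[F(U)e^{\vartheta(N_++N_--\lambda)}\big]=\frac1{2\pi}\int\hat F(\xi)\chi(\xi)\,d\xi.
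\]
The range $|\xi|>h^{-1/10}$ contributes $O(h^5)$, since $\hat F$ has Gaussian decay. Also $\frac1{2\pi}\int\hat F(\xi)(i\xi)^je^{-\xi^2/2}d\xi=\E F^{(j)}(G)$ for a standard Gaussian $G$. Define a linear functional on polynomials in two variables $u,w$ by $\mathcal L(f(u)w^j)=\omega^{-1/2}\E F^{(j)}(G)$. The expectation in the lemma then equals
\begin{equation}\label{expansion}
e^{-1/2}\Big(1+\sum_{k=1}^4g_k(b)h^k+O(h^5)\Big),
\end{equation}
where the polynomial $g_k(b)$ is $\mathcal L$ applied to the coefficient of $h^k$ in
\begin{equation}\label{formal}
\exp\Big(\frac\beta2P_\omega'(u)^2+\beta P_\omega\big(u-P_\omega'(u)\big)+P_{-\nu}(w)\Big).
\end{equation}

\smallskip
\textbf{Step 3: the coefficients.} A Gaussian integral gives the generating function
\[
\mathcal L(e^{x_1u+x_2w})=\omega^{-1/2}\E e^{x_1(G+x_2)-\beta(G+x_2)^2/2}=\exp\Big(\frac\omega2x_1^2+\omega x_1x_2-\frac\nu2x_2^2\Big).
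\]
So $\mathcal L$ annihilates monomials of odd total degree. The expression \eqref{formal} is invariant under $(h,u,w)\mapsto(-h,-u,-w)$, and hence $g_1=g_3=0$. The generating function also gives, for $k\ge1$,
\begin{gather*}
\mathcal L(H_k^\omega(u))=\mathcal L(H_k^{-\nu}(w))=0,\qquad\mathcal L(H_k^{-\nu}(w)^2)=k!(-\nu)^k,\\
\mathcal L(H_k^\omega(u)^2)=\mathcal L(H_k^\omega(u)H_k^{-\nu}(w))=k!\,\omega^k.
\end{gather*}
Put $Y=\beta P_\omega(u)+P_{-\nu}(w)$. Up to terms containing at least three factors of $P_\omega$, $P_{-\nu}$ or their derivatives, \eqref{formal} equals
\[
1+Y+\tfrac12Y^2-\tfrac\beta2P_\omega'(u)^2.
\]
The functional $\mathcal L$ annihilates $Y$ at every order in $h$. If the leading term of $P_a$ is $rH_k^a/k!$, the leading contribution of the quadratic terms is
\[
\frac{r^2}{2\,k!}\Big[(\beta^2+2\beta)\omega^k+(-\nu)^k-k\beta\omega^{k-1}\Big].
\]
The bracket equals $(1-\omega^2)\omega^{k-2}+(-\nu)^k-k\nu\omega^{k-2}$. This is $-\nu$ for $k=3$ and $\nu(1-3\omega)$ for $k=4$. For general $b$ we have $k=3$ and $r=bh$. For $b=0$ we have $k=4$ and $r=h^2$, and the omitted terms are $O(h^6)$. Therefore
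\[
g_2(b)=-\frac{\nu b^2}{12},\qquad g_4(0)=-\frac\nu{48}\Big(\frac3e-1\Big)<0.
\]

Choose $b_*>0$ such that $g_4(b)\le g_4(0)/2$ for $|b|\le b_*$. For $|b|>b_*$ the negative term $g_2(b)h^2$ dominates when $h$ is small. So for all small $h$ and all $b\in[-1,1]$, the quantity \eqref{expansion} is at most $e^{-1/2}(1+g_4(0)h^4/4)$. Fix such an $h$ with $h^{-2}$ an integer, and take $g=|g_4(0)|h^4/12$.
\end{proof}

\end{document}
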